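\documentclass[11pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\var}{\operatorname{var}}

\begin{document}
\title{Independent Transversal Reconfiguration at and below Haxell's Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the Independent Transversal Reconfiguration (ITR) problem, we are given a graph of maximum degree at most $\Delta$, a partition of its vertices into $n$ parts of size $t$, and two independent transversals. We ask whether one can be turned into the other by changing one vertex at a time. We determine the complexity of ITR for every pair $(\Delta,t)$: it is \PSPACE-complete if $3\le t\le 2\Delta-1$, and solvable in polynomial time otherwise. The same dichotomy holds for deciding whether the reconfiguration graph is connected. Cames van Batenburg, Haxell, Kang and Wdowinski asked how large the diameter of a component can be when $t<2\Delta$, and proved a quadratic lower bound. We show that the answer is $2^{\Theta(n)}$ throughout the hard range, even for connected reconfiguration graphs. Our lower bounds use only disjoint unions of complete bipartite graphs. For these graphs, we prove that every component has diameter at most $20n$ as soon as $t\ge 2\Delta$.
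\end{abstract}

\section{Introduction}
A reconfiguration problem asks whether two feasible solutions of a search problem are linked by a sequence of small changes that preserve feasibility~\cite{Ito}. The solutions are the nodes of a \emph{reconfiguration graph}, and the changes are its edges. The basic algorithmic questions are whether two given nodes lie in the same component and whether the graph is connected. The basic structural question is how long a shortest path can be. For satisfiability~\cite{GKMP} and graph colouring~\cite{BC}, reachability is \PSPACE-complete and distances can be superpolynomial.

We study these questions for \emph{independent transversals}, that is, independent sets containing exactly one vertex from each part of a vertex-partitioned graph. Suppose that the graph has maximum degree $\Delta$ and that there are $n$ parts of size $t$. Haxell~\cite{Haxell} proved that an independent transversal exists if $t\ge2\Delta$, and Szab\'o and Tardos~\cite{ST} showed that this fails for $t=2\Delta-1$. Buys, Kang and Ozeki~\cite{BKO} proved that the reconfiguration graph is connected if $t\ge2\Delta+1$, and that for $t=2\Delta$ the only obstructions consist of copies of $K_{\Delta,\Delta}$. Wdowinski~\cite{Wd} characterized the partitions that occur in these obstructions.

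Less is known about distances. Hajebi and Haxell~\cite{HH} obtained a bound polynomial in $n$ for fixed $\Delta$ and $t\ge2\Delta+1$. Cames van Batenburg, Haxell, Kang and Wdowinski~\cite{CHKW} proved the bound $2n-1$ for $t\ge4\Delta$, and asked whether all components have diameter $O(n)$ for $t\ge2\Delta$. They also asked how large the diameter of a component can be below the threshold~\cite[Section~3]{CHKW}. For $\Delta\ge3$ and $t=2\Delta-1$, they constructed a component of diameter at least $n^2/(4\Delta^2)$. To our knowledge, this was the best lower bound.

In Section~\ref{sec:hard}, we settle the question below the threshold. For $3\le t\le2\Delta-1$, we construct connected reconfiguration graphs of diameter at least $2^{\lfloor n/(6t)\rfloor}$. As there are at most $t^n$ transversals, this is optimal for fixed $\Delta$ up to the constant in the exponent. We also show that reachability and connectivity are \PSPACE-complete in this range. In Section~\ref{sec:poly}, we show that both problems can be solved in polynomial time for all other pairs $(\Delta,t)$. The main step is to describe the components when $t\ge2\Delta$ and the graph is a disjoint union of complete bipartite graphs. The description also bounds their diameter by $20n$. This answers the linear-diameter question of~\cite{CHKW} for such graphs, which include all the obstructions to connectivity. We do not resolve that question for arbitrary graphs.

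\section{Preliminaries}
An \emph{instance} is a pair $(G,\Pa)$, where $G$ is a finite simple graph and $\Pa$ is a partition of $V(G)$ into $n$ parts. The nodes of $\R(G,\Pa)$ are the independent transversals, and two are adjacent if they differ in exactly one part. Edges inside a part do not affect $\R(G,\Pa)$, so we assume throughout that every part is an independent set. The definitions of adjacency in~\cite{BKO} and~\cite{CHKW} then coincide. A \emph{$(\Delta,t)$-instance}, for positive integers $\Delta$ and $t$, has maximum degree at most $\Delta$ and parts of size exactly $t$.

\begin{center}
\begin{tabular}{ll}
\toprule
\multicolumn{2}{l}{Independent Transversal Reconfiguration (ITR)}\\
{\bf Input}: & An instance $(G,\Pa)$ and independent transversals $S$ and $T$\\
{\bf Question}: & Is there a path from $S$ to $T$ in $\R(G,\Pa)$?\\
\midrule
\multicolumn{2}{l}{Independent Transversal Connectivity (ITC)}\\
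{\bf Input}: & An instance $(G,\Pa)$\\
{\bf Question}: & Does $\R(G,\Pa)$ have at most one component?\\
\bottomrule
\end{tabular}
\end{center}

Both problems are in \PSPACE\ by Savitch's theorem. We call $(G,\Pa)$ a \emph{biclique instance} if every component of $G$ is a complete bipartite graph. An isolated vertex counts as a complete bipartite graph with one empty side.

An instance is \emph{irreducible} if its parts cannot be divided into two nonempty families with no edges between them. Every instance splits into irreducible instances, and its reconfiguration graph is the Cartesian product of theirs.

The \emph{solution graph} of a Boolean formula has the satisfying assignments as nodes, two being adjacent if they differ in one variable. Besides Hall's marriage theorem, we use the following two results.

\begin{theorem}[Buys, Kang and Ozeki~\cite{BKO}]\label{thm:bko}
Let $(G,\Pa)$ be an irreducible instance with maximum degree at most $\Delta$ and $n$ parts of size at least $2\Delta$. If $G$ is not a disjoint union of $n$ copies of $K_{\Delta,\Delta}$, then $\R(G,\Pa)$ is connected.
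\end{theorem}

\begin{theorem}[Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{GKMP}]\label{thm:gkmp}
Reachability and connectivity in the solution graph are \PSPACE-complete for $3$-CNF formulas, and solvable in polynomial time for $2$-CNF formulas.
\end{theorem}

\section{Representing Transversals as Selections}\label{sec:rep}
A \emph{formula} $F$ is a finite family of clauses, each a nonempty set of literals. We write $\bar\ell$ for the complement of a literal $\ell$, and $\var(Z)$ for the set of variables occurring in a family $Z$ of clauses. We say that $F$ is \emph{plain} if no clause contains two complementary literals.

A \emph{selection} picks one literal from each clause so that no two picks are complementary. It \emph{uses} the variables of its picks, and it is a \emph{matching} if it uses no variable twice. A \emph{move} changes the pick of one clause to another of its literals that is not complementary to any current pick, including the pick being replaced. Moves are reversible, and they define a graph $\R(F)$ on the selections. A clause can always move to any of its literals whose variable is unused.

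A biclique instance determines a plain formula. There is a variable for each component, whose two literals stand for the two sides. Each part gives the clause consisting of the sides that it meets. Conversely, a plain formula arises from the biclique instance with one vertex for each occurrence of a literal.

\begin{proposition}\label{prop:it}
Let $F$ be the formula of a biclique instance $(G,\Pa)$. Replacing each vertex by its side induces a bijection between the components of $\R(G,\Pa)$ and those of $\R(F)$. If the selections of two transversals are at distance $L$, then the transversals are at distance between $L$ and $L+n$.
\end{proposition}

\begin{proof}
Every selection comes from an independent transversal. Changing one vertex either preserves the selection or makes one move, and every move can be realized by changing one vertex. Two transversals with the same selection have an independent union, so they are at distance at most $n$.\qed
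\end{proof}

An assignment \emph{extends} a selection if it makes every pick true. The satisfying assignments are exactly those that extend some selection.

\begin{proposition}\label{prop:sol}
Let $F$ be a plain formula with $v$ variables, and let assignments $a$ and $b$ extend selections $S$ and $T$. Then $a$ and $b$ are connected in the solution graph if and only if $S$ and $T$ are connected in $\R(F)$. In that case, $\operatorname{dist}(a,b)\le\operatorname{dist}(S,T)+v$.
\end{proposition}

\begin{proof}
Follow a path from $S$ to $T$, starting with the assignment $a$. Whenever the new pick is false, flip its variable. That variable was unused, so the assignment extends the current selection at all times. At the end, the assignment and $b$ both extend $T$, so at most $v$ further flips lead to $b$.

Conversely, all selections extended by a given assignment are connected. If two satisfying assignments differ in one variable, then every clause has a literal true in both, because $F$ is plain. Hence they extend a common selection.\qed
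\end{proof}

\section{Hardness Results}\label{sec:hard}
We first show how to enlarge parts without changing the component structure. The construction in~\cite{CHKW} adds dummy vertices that stay blocked within certain components. To control the whole reconfiguration graph, we need dummy vertices that belong to no independent transversal at all. Our gadget is of the kind used to build graphs with no independent transversal~\cite{HW,ST}.

\begin{lemma}\label{lem:pad}
Let $3\le t\le2\Delta-1$, and let $(G,\Pa)$ be a biclique instance with maximum degree at most $\Delta$ and parts of size at most $t$. Put $f=\sum_{P\in\Pa}(t-|P|)$. In polynomial time, we can construct a biclique $(\Delta,t)$-instance with at most $f+t$ additional parts whose reconfiguration graph is the Cartesian product of $\R(G,\Pa)$ and a nonempty connected graph.
\end{lemma}

\begin{proof}
Let $q=\lceil(t+1)/2\rceil$, so that $2\le q\le\Delta$. A gadget consists of $q$ disjoint copies of $K_{q,q}$ with sides $A_i$ and $B_i$, for $1\le i\le q$. We fix $a_i\in A_i$ and form the parts
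\[
Q_i=(A_i\setminus\{a_i\})\cup B_{i+1}\quad(1\le i<q),
\qquad
Q_q=A_q\cup\{a_1,\dots,a_{q-1}\}.
\]
These are independent sets of size $2q-1$. If $t$ is even, we delete one vertex from each of $B_2,\dots,B_q$ and $A_q$. Every $Q_i$ now has size $t$. The vertices of $B_1$ are the \emph{dummies}. We take $\lceil f/q\rceil$ gadgets, use $f$ of their dummies to fill the parts of $\Pa$ up to size $t$, and delete the remaining dummies.

Suppose that an independent transversal contains a dummy of some gadget. It then avoids $A_1$, so its vertex in $Q_1$ lies in $B_2$. Continuing in this way, it meets every $B_i$ and avoids every $A_i$. It therefore misses $Q_q$, a contradiction. Hence dummies are never used, and the reconfiguration graph is the Cartesian product of $\R(G,\Pa)$ and one factor for each gadget.

It remains to check that these factors are nonempty and connected. The set $A=\bigcup_iA_i$ is independent and meets every $Q_i$. Thus transversals contained in $A$ exist and are connected to each other. From an arbitrary independent transversal of the gadget, we move the vertex chosen in $Q_i$ into $A_i\setminus\{a_i\}$, for $i=1,\dots,q-1$ in this order. Each change is allowed, since $B_i$ is unused at that time. The result is contained in $A$.\qed
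\end{proof}

Call a plain formula \emph{sparse} if each clause has at most three literals and each literal occurs at most twice. Its biclique instance has maximum degree at most two and parts of size at most three. Since $3\le t\le2\Delta-1$ implies $\Delta\ge2$, Lemma~\ref{lem:pad} applies to it.

Gopalan et al.~\cite{GKMP} obtain solution graphs of exponential diameter by repeated doubling. We need a version that is sparse and has linear size.

\begin{lemma}\label{lem:counter}
For every $m\ge2$, there is a sparse formula $F_m$ with $6m-3$ clauses, each of size at least two, such that $\R(F_m)$ is connected and has diameter at least $2^m$.
\end{lemma}

\begin{proof}
The variables are $x_{i,j}$, for $1\le i\le m$ and $1\le j\le4$. We include the clauses $x_{i,j}\vee\bar x_{i,j+1}$ for all $i$ and all $j\le3$. For $i\ge2$, we also include
\[
x_{i,1}\vee\bar x_{i-1,1},\qquad
\bar x_{i,2}\vee x_{i,3}\vee x_{i-1,4},\qquad
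\bar x_{i,4}\vee\bar x_{i-1,1}.
\]
Each literal occurs at most twice. The first family of clauses says that the true variables among $x_{i,1},\dots,x_{i,4}$ form a prefix, whose length we denote by $s_i$. The satisfying assignments thus correspond to the vectors $(s_1,\dots,s_m)\in\{0,\dots,4\}^m$ such that, for $i\ge2$,
\[
s_i\in\{0,4\}\ \Rightarrow\ s_{i-1}=0,
\qquad\qquad
s_i=2\ \Rightarrow\ s_{i-1}=4.
\]
Two vectors are adjacent when they differ by one in a single coordinate. Both $(0,\dots,0)$ and $(0,\dots,0,4)$ are solutions.

The solution graph is connected, by induction starting from the path obtained for $m=1$. Indeed, the solutions with $s_m=1$ form a copy of the solution graph of $F_{m-1}$, and so do those with $s_m=3$. Every other solution has a neighbour in one of these copies, and $(0,\dots,0,4,2)$ has a neighbour in both.

While $s_i$ travels between $0$ and $4$ in either direction, $s_{i-1}$ must travel from $0$ to $4$ and back. On any path from $(0,\dots,0)$ to $(0,\dots,0,4)$, the coordinate $s_i$ therefore changes at least $4\cdot2^{m-i}$ times. Such a path has length at least $2^{m+2}-4$. By Proposition~\ref{prop:sol}, $\R(F_m)$ is connected and has diameter at least $2^{m+2}-4-4m\ge2^m$.\qed
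\end{proof}

\begin{theorem}\label{thm:exp}
Let $3\le t\le2\Delta-1$ and $n\ge12t$. There is a biclique $(\Delta,t)$-instance with $n$ parts whose reconfiguration graph is connected and has diameter at least $2^{\lfloor n/(6t)\rfloor}$.
\end{theorem}

\begin{proof}
Let $m=\lfloor n/(6t)\rfloor$ and apply Lemma~\ref{lem:pad} to the instance of $F_m$. We obtain at most $(6m-3)(t-1)+t\le n$ parts. We add parts consisting of $t$ isolated vertices until there are exactly $n$. Both operations take a Cartesian product with a connected graph, so the claim follows from Proposition~\ref{prop:it} and Lemma~\ref{lem:counter}.\qed
\end{proof}

\begin{theorem}\label{thm:pspace}
For all fixed $\Delta$ and $t$ with $3\le t\le2\Delta-1$, ITR and ITC are \PSPACE-complete on biclique $(\Delta,t)$-instances.
\end{theorem}

\begin{proof}
We reduce from the problems of Theorem~\ref{thm:gkmp}. Let $F$ be a $3$-CNF formula, which we may assume to be plain. We split its variables as Tovey~\cite{Tovey} does, but link the copies by a path of implications, since a cycle would prevent them from changing. If $x$ has $p$ positive and $r$ negative occurrences, we introduce variables $x_{-p},\dots,x_r$ and the clauses $\bar x_j\vee x_{j+1}$ for $-p\le j<r$. We replace the positive occurrences by $x_{-1},\dots,x_{-p}$ and the negative occurrences by $\bar x_1,\dots,\bar x_r$. The resulting formula $F'$ is sparse.

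Setting $x=x_0$ maps solutions of $F'$ onto solutions of $F$, and maps adjacent solutions to equal or adjacent ones. Every solution of $F'$ is connected to the solution in which all copies of each $x$ equal $x_0$. To see this, if $x_0$ is true, set $x_{-1},\dots,x_{-p}$ to true in this order. If it is false, set $x_1,\dots,x_r$ to false in this order. Finally, if two solutions of $F$ differ only in $x$, then the other variables satisfy every clause of $F$. We can therefore change $x$ from false to true in $F'$ by flipping $x_r,x_{r-1},\dots,x_{-p}$.

Thus the components of the two solution graphs are in bijection. Propositions~\ref{prop:it} and~\ref{prop:sol} and Lemma~\ref{lem:pad} carry this bijection over to a biclique $(\Delta,t)$-instance. The instance, and a transversal corresponding to any given solution, can be computed in polynomial time.\qed
\end{proof}

\section{Polynomial-Time Algorithms}\label{sec:poly}
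We now consider parts of size at least $2\Delta$. By Theorem~\ref{thm:bko}, only biclique instances need attention. Their formulas satisfy Hall's condition, whose use for satisfiability goes back to Tovey~\cite{Tovey} and to Aharoni and Linial~\cite{AL}.

A family $Z$ of clauses has \emph{surplus in} a set $Y$ of variables if $|\var(Z')\cap Y|>|Z'|$ for every nonempty $Z'\subseteq Z$. A formula $F$ is \emph{elementary} if $|\var(F)|=|F|$ and $|\var(Z)|>|Z|$ for every nonempty proper subfamily $Z$.

\begin{proposition}\label{prop:hall}
Let $F$ be the formula of an irreducible biclique instance with maximum degree at most $\Delta$ and parts of size at least $2\Delta$. Then $F$ has surplus in $\var(F)$ or is elementary.
\end{proposition}

\begin{proof}
Each component has at most $2\Delta$ vertices, so $|\var(Z)|\ge|Z|$ for every $Z\subseteq F$. If equality holds, then the union of the parts in $Z$ is a union of components. By irreducibility, $Z$ is empty or equal to $F$.\qed
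\end{proof}

\subsection{Formulas with Surplus}
\begin{proposition}\label{prop:greedy}
Let $\mu$ be a matching of $Z\subseteq F$, and let $S$ be a selection of $F$ in which no clause outside $Z$ uses a variable of $\mu$. By moving each clause of $Z$ at most once, and no other clause, we can reach a selection in which $Z$ uses exactly the variables of $\mu$, each once.
\end{proposition}

\begin{proof}
While there is a clause $c\in Z$ such that the variable of $\mu(c)$ is unused, move $c$ to $\mu(c)$. No clause moves twice. At the end, the $|Z|$ clauses of $Z$ use all $|Z|$ variables of $\mu$.\qed
\end{proof}

The next lemma passes an unused variable around alternating cycles, as in the reconfiguration of matchings~\cite{Ito}. Treating the cycles in depth-first order gives a linear bound.

\begin{lemma}\label{lem:surplus}
Let $Z\subseteq F$ have surplus in $Y$. Let $S$ and $T$ be selections of $F$ that agree outside $Z$, and in which no clause outside $Z$ uses a variable of $Y$. Then $S$ can be transformed into $T$ by moving each clause of $Z$ at most four times, and no other clause.
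\end{lemma}

\begin{proof}
By Hall's theorem, $Z$ has a matching whose variables form a set $Y_0\subseteq Y$. We apply Proposition~\ref{prop:greedy} to both $S$ and $T$. At the cost of two moves per clause, we may assume that both use exactly $Y_0$ on $Z$. Define a permutation $\pi$ of $Z$ by letting $T(\pi(c))$ have the same variable as $S(c)$. Each cycle $C$ of $\pi$, including the cycles of length one, uses the same set $Y_C$ of variables in $S$ and in $T$.

We arrange the cycles in a rooted forest, adding one at a time. The union of the cycles not yet added has surplus in $Y$. Hence one of them, say $C$, has a clause $c_C$ containing a literal $\ell_C$ whose variable lies either in $Y\setminus Y_0$ or in $Y_{C'}$ for a cycle $C'$ already added. We make $C$ a root in the first case and a child of $C'$ in the second.

We process a cycle $C$ at a time when the variable of $\ell_C$ is unused. First we move $c_C$ to $\ell_C$. Then we move $\pi(c_C),\pi^2(c_C),\dots$, and finally $c_C$ itself, to their picks in $T$. Each of these moves takes the variable released by the preceding move, so it is allowed. Every variable of $Y_C$ is unused at some moment. At that moment, we pause and recursively process, one after another, the children $D$ for which $\ell_D$ has that variable. Each recursive call leaves the variable unused again.

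Processing all the roots yields $T$, with at most two further moves per clause.\qed
\end{proof}

\subsection{Elementary Formulas}
A variable is a \emph{link} if each of its literals occurs in exactly one clause and these two clauses are distinct. To \emph{contract} a link, we replace the two clauses by their union and delete both literals of the link. This is a special case of resolution; a related operation is used in~\cite{BKO}.

Contraction preserves being elementary. Indeed, it decreases both $|Z|$ and $|\var(Z)|$ by one for every family $Z$ containing the two clauses, and does not affect families containing neither. Let $F^*$ be obtained from an elementary formula $F$ by contracting links until none remains. Note that $F^*$ need not be plain.

At every stage, a clause represents a \emph{group} $O$ of clauses of $F$. Let $Y_O$ be the set of $|O|-1$ variables contracted in forming it. These variables occur only in $O$. The other literals occurring in $O$ are its \emph{outer literals}, and they form the clause that represents it. A group is either a single clause or the union of two earlier groups $O_1$ and $O_2$. In the latter case, $Y_O=Y_{O_1}\cup Y_{O_2}\cup\{y\}$, where one literal of $y$ occurs only in $O_1$ and the other only in $O_2$.

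A selection is \emph{standard on $O$} if one clause of $O$ picks an outer literal and the remaining clauses use each variable of $Y_O$ once.

\begin{lemma}\label{lem:group}
Every group $O$ has the following properties.
\begin{itemize}
\item[(1)] Every selection of $O$ picks an outer literal.
\item[(2)] For every $c\in O$, the family $O\setminus\{c\}$ has a matching using exactly $Y_O$.
\item[(3)] Let $S$ and $T$ be selections of $F$ that agree outside $O$ and are standard on $O$. If their outer picks on $O$ are not complementary, then $S$ can be transformed into $T$ by moving each clause of $O$ at most once, and no other clause.
\end{itemize}
\end{lemma}

\begin{proof}
All three statements are immediate for a single clause. We proceed by induction, with $O_1$, $O_2$ and $y$ as above.

For (1), each $O_i$ picks one of its own outer literals. These picks cannot both use $y$, as they would be complementary. So one of them is outer for $O$.

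For (2), suppose that $c\in O_1$. Match $O_1\setminus\{c\}$ to $Y_{O_1}$, match a clause $c'\in O_2$ to $y$, and match $O_2\setminus\{c'\}$ to $Y_{O_2}$.

For (3), suppose that the outer pick of $S$ is made in $O_1$. The clauses of $O_2$ then use exactly $Y_{O_2}\cup\{y\}$. Hence $S$ is standard on both $O_1$ and $O_2$, and it does not use $y$ on $O_1$. Similarly, $T$ is standard on both groups. Let $S'$ agree with $T$ on $O_2$ and with $S$ elsewhere. This is a selection, because $S$ does not use $y$ on $O_1$ and the two outer picks on $O$ are not complementary.

On $O_2$, the outer pick of $S$ is a literal of $y$. That of $S'$ is the same literal or has a different variable. On $O_1$, the outer pick of $S'$ is the outer pick of $S$ on $O$. That of $T$ is its outer pick on $O$ or a literal of $y$. Neither pair is complementary. By induction, we can pass from $S$ to $S'$ within $O_2$, and then from $S'$ to $T$ within $O_1$.\qed
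\end{proof}

A \emph{shadow} of a selection of $F$ is a selection of $F^*$ obtained by retaining one outer pick from each final group. Shadows exist by Lemma~\ref{lem:group}(1).

\begin{lemma}\label{lem:shadow}
Taking shadows induces a bijection between the components of $\R(F)$ and those of $\R(F^*)$. If shadows of $S$ and $T$ are joined by a path that moves each clause at most $k$ times, then $S$ and $T$ are joined by a path that moves each clause at most $k+3$ times.
\end{lemma}

\begin{proof}
If two selections are equal or adjacent, then their picks together contain no complementary pair. Hence any shadow of one is connected to any shadow of the other. By Lemma~\ref{lem:group}(2), every selection of $F^*$ is the shadow of a selection that is standard on all final groups. So the map on components is well defined and surjective. Injectivity follows from the second assertion, which we now prove.

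In each final group $O$, let $c$ be the clause whose pick is retained in the shadow of $S$. Apply Proposition~\ref{prop:greedy} to $O\setminus\{c\}$, with the matching of Lemma~\ref{lem:group}(2). This makes $S$ standard on every final group and preserves the chosen shadow. Do the same for $T$. These steps cost at most two moves per clause.

Each move in $F^*$ replaces the outer pick of one group by a literal not complementary to it. By Lemma~\ref{lem:group}(2) and~(3), we can realize it with at most one move per clause of that group, ending in a standard selection. After the last move, we apply Lemma~\ref{lem:group}(3) once more to each group to reach the standard selection obtained from $T$.\qed
\end{proof}

It remains to understand formulas without links. The next lemma is a form of the theorem of Davydov, Davydova and Kleine B\"uning~\cite{DDK} on minimally unsatisfiable formulas with one more clause than variables. We include a proof.

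\begin{lemma}\label{lem:internal}
Let $F$ be an elementary formula without links. Let $Y$ be a nonempty set of its variables, and let $O$ be a family of $|Y|+1$ clauses containing all their occurrences. Then $O$ has a selection that uses only variables of $Y$.
\end{lemma}

\begin{proof}
First, every nonempty proper subset $Y'$ of $\var(F)$ occurs in more than $|Y'|$ clauses. Otherwise, the clauses avoiding $Y'$ would form a nonempty proper subfamily with at least as many clauses as variables.

Take a counterexample with $|Y|$ minimum, and write $N(Z)=\var(Z)\cap Y$. We claim that
\begin{equation}\label{eq:hall}
|N(Z)|\ge|Z|\qquad\text{for every }Z\subsetneq O.
\end{equation}
This is clear if $N(Z)=Y$. Otherwise, the first observation applied to $Y\setminus N(Z)$ gives $|Y|-|N(Z)|<|O|-|Z|$, which is~\eqref{eq:hall}. In particular, every proper subfamily of $O$ has a matching in $Y$.

Fix $y\in Y$ and let $\ell$ be one of its literals. The clauses of $O$ not containing $\ell$ have no matching in $Y\setminus\{y\}$, since the remaining clauses could then pick $\ell$. By Hall's theorem, there is a family $O_\ell\subseteq O$ of clauses not containing $\ell$ such that $|N(O_\ell)\setminus\{y\}|<|O_\ell|$. If $\ell$ occurs in $O$, then $O_\ell\ne O$, and~\eqref{eq:hall} gives
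\begin{equation}\label{eq:tight}
y\in N(O_\ell)\qquad\text{and}\qquad|N(O_\ell)|=|O_\ell|.
\end{equation}
Then $\bar\ell$ occurs as well. As at least one literal of $y$ occurs, \eqref{eq:tight} holds for both.

Let $I=O_\ell\cap O_{\bar\ell}$. Since $y\notin N(I)$, we have
\begin{equation}\label{eq:meet}
|N(O_\ell)\cap N(O_{\bar\ell})|\ge|N(I)|+1\ge|I|+1.
\end{equation}
It follows that $|N(O_\ell\cup O_{\bar\ell})|\le|O_\ell\cup O_{\bar\ell}|-1$. By~\eqref{eq:hall}, $O_\ell\cup O_{\bar\ell}=O$. Since $|N(O)|=|O|-1$, equality holds in~\eqref{eq:meet}.

The set $Y_\ell=N(O_\ell)\setminus N(O_{\bar\ell})$ therefore has size $|O_\ell\setminus I|-1$. Its variables occur only in $O_\ell\setminus I$, and it does not contain $y$. If it were nonempty, minimality would give a selection of $O_\ell\setminus I$ in $Y_\ell$. Together with a matching of $O_{\bar\ell}$ in $Y$, this would be a selection of $O$ in $Y$. Hence $|O_\ell\setminus I|=1$, and by symmetry $|O_{\bar\ell}\setminus I|=1$. The first of these two clauses is the only one containing $\bar\ell$, and the second is the only one containing $\ell$. Thus $y$ is a link, a contradiction.\qed
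\end{proof}

A selection is \emph{frozen} if it admits no move. A literal is \emph{repeated} if it occurs in at least two clauses.

\begin{proposition}\label{prop:frozen}
A selection of an elementary formula is frozen if and only if it picks no repeated literal.
\end{proposition}

\begin{proof}
A selection that is not a matching picks some literal twice. It also leaves a variable unused, so it is not frozen. A matching uses every variable, so a move is possible exactly when some clause contains the pick of another clause.\qed
\end{proof}

\begin{lemma}\label{lem:reduced}
In an elementary formula $F$ without links, any two selections that are not frozen are joined by a path that moves each clause at most $16$ times.
\end{lemma}

\begin{proof}
Let $\ell$ be a repeated literal, let $x$ be its variable, and let $L$ be the family of clauses containing $\ell$. We prove two claims.
\begin{itemize}
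\item[(a)] Any two selections that do not pick $\bar\ell$ are joined using at most eight moves per clause.
\item[(b)] For any variable $z$, a selection that does not pick $\bar\ell$ can be transformed into one that does not use $z$, with at most eight moves per clause.
\end{itemize}

Since $F$ is elementary, every $Z\subseteq F\setminus L$ satisfies $|\var(Z)\setminus\{x\}|\ge|Z|$. Choose an inclusion-maximal such $Z$ for which equality holds, possibly $Z=\emptyset$. Put
\[
O=F\setminus Z,\qquad Y=\var(F)\setminus(\var(Z)\cup\{x\}).
\]
The variables of $Y$ occur only in $O$, and $|Y|=|O|-1\ge1$ because $L\subseteq O$. By Lemma~\ref{lem:internal}, $O$ has a selection $\sigma$ that uses only $Y$. By the maximality of $Z$, the family $O\setminus L$ has surplus in $Y$. Since $Z\ne F$, the family $Z$ has surplus in $\var(Z)$.

Start from a selection that does not pick $\bar\ell$, and perform the following steps.
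\begin{itemize}
\item[(1)] Move the clauses of $L$ to $\ell$. Now no clause outside $O\setminus L$ uses $Y$.
\item[(2)] Use Lemma~\ref{lem:surplus} to bring $O\setminus L$ to its picks in $\sigma$.
\item[(3)] Move the clauses of $L$ to their picks in $\sigma$. Now no clause of $O$ uses $\var(Z)$.
\item[(4)] Use Lemma~\ref{lem:surplus} to bring $Z$ to any prescribed selection of $Z$.
\end{itemize}
Thus we can reach every selection that agrees with $\sigma$ on $O$, with at most four moves per clause. This proves (a).

For (b), suppose first that $z\notin Y$. By surplus, $Z$ has a matching that avoids $z$, and we prescribe it in Step~(4). Suppose next that $z\in Y$. Let the clauses of $L$ pick $\ell$, match $Z$ into $\var(Z)\setminus\{x\}$, and match $O\setminus L$ into $Y\setminus\{z\}$. Both matchings exist by Hall's theorem. The resulting selection does not use $z$ and does not pick $\bar\ell$, so (a) applies.

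Now let $S$ and $T$ be selections that are not frozen. By Proposition~\ref{prop:frozen}, they pick repeated literals $\ell$ and $\ell'$, respectively. By (b), we can go from $S$ to a selection that does not use the variable of $\ell'$. By (a), applied to $\ell'$, we can go from there to $T$.\qed
\end{proof}

\subsection{The Dichotomy}
\begin{theorem}\label{thm:linear}
On biclique instances with maximum degree at most $\Delta$ and $n$ parts of size at least $2\Delta$, every component of the reconfiguration graph has diameter at most $20n$. Moreover, ITR and ITC can be solved in polynomial time on these instances.
\end{theorem}

\begin{proof}
Distances add in a Cartesian product, so we may assume that the instance is irreducible. Let $F$ be its formula. By Proposition~\ref{prop:hall}, there are two cases, which we distinguish by comparing $|\var(F)|$ with $|F|$.

If $F$ has surplus in $\var(F)$, then $\R(F)$ is connected and has diameter at most $4n$, by Lemma~\ref{lem:surplus}.

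If $F$ is elementary, we compute $F^*$. By Lemma~\ref{lem:reduced}, $\R(F^*)$ consists of its frozen selections and at most one further component. By Lemma~\ref{lem:shadow}, two selections of $F$ are connected exactly when their shadows are equal or neither shadow is frozen. This can be checked in polynomial time. When they are connected, their distance is at most $19n$.

For ITC, Proposition~\ref{prop:frozen} shows that the frozen selections of $F^*$ are the matchings that pick no repeated literal. We search for one by bipartite matching. If there is none, then $\R(F^*)$ is connected. If there is one, then $\R(F^*)$ is connected exactly when it has a single node. By Hall's theorem, any pick in any one clause of an elementary formula extends to a matching. Hence $\R(F^*)$ has a single node exactly when every clause has one literal.

In both cases, Proposition~\ref{prop:it} transfers the conclusions to $\R(G,\Pa)$ and adds at most $n$ to the distances.\qed
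\end{proof}

We can now complete the classification.

\begin{theorem}\label{thm:main}
On $(\Delta,t)$-instances, ITR and ITC are \PSPACE-complete if $3\le t\le2\Delta-1$, and solvable in polynomial time otherwise.
\end{theorem}

\begin{proof}
Hardness is Theorem~\ref{thm:pspace}. The case $t=1$ is trivial. For $t=2$, the reconfiguration graph is the solution graph of a $2$-CNF formula with a variable for each part and a clause for each edge, so Theorem~\ref{thm:gkmp} applies. For $t\ge2\Delta$, we treat each irreducible subinstance separately. By Theorem~\ref{thm:bko}, its reconfiguration graph is connected unless it is a biclique instance, in which case we apply Theorem~\ref{thm:linear}.\qed
\end{proof}

\section{Conclusions}
For every $\Delta\ge2$, Haxell's threshold is also the point at which the complexity of reconfiguration changes. Adding one vertex to each part, from $2\Delta-1$ to $2\Delta$, takes ITR and ITC from \PSPACE-complete to polynomial time. On biclique instances, it also takes the largest diameter of a component from exponential to linear.

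For arbitrary graphs with $t\ge2\Delta$, our algorithm decides reachability but does not construct a sequence. The question of~\cite{CHKW} whether a sequence of linear length exists between any two connected transversals remains open there. It would also be interesting to know whether the factor $1/t$ in the exponent of Theorem~\ref{thm:exp} is necessary when $t=2\Delta-1$ and $\Delta$ grows.

\begin{thebibliography}{99}

\bibitem{AL}
R.~Aharoni and N.~Linial.
\newblock Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas.
\newblock {\em J. Combin. Theory Ser. A}, 43(2):196--204, 1986.

\bibitem{BC}
P.~Bonsma and L.~Cereceda.
\newblock Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances.
\newblock {\em Theor. Comput. Sci.}, 410(50):5215--5226, 2009.

\bibitem{BKO}
P.~Buys, R.~J. Kang, and K.~Ozeki.
\newblock Reconfiguration of independent transversals.
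\newblock arXiv:2407.04367, 2024.

\bibitem{CHKW}
W.~Cames van Batenburg, P.~Haxell, R.~J. Kang, and R.~Wdowinski.
\newblock Supersaturation and reconfiguration diameter of independent transversals.
\newblock arXiv:2611.21966, 2026.

\bibitem{DDK}
G.~Davydov, I.~Davydova, and H.~Kleine B\"uning.
\newblock An efficient algorithm for the minimal unsatisfiability problem for a subclass of CNF.
\newblock {\em Ann. Math. Artif. Intell.}, 23:229--245, 1998.

\bibitem{GKMP}
P.~Gopalan, P.~G. Kolaitis, E.~N. Maneva, and C.~H. Papadimitriou.
\newblock The connectivity of Boolean satisfiability: computational and structural dichotomies.
\newblock {\em SIAM J. Comput.}, 38(6):2330--2355, 2009.

\bibitem{HH}
S.~Hajebi and P.~Haxell.
\newblock Efficient reconfiguration of independent transversals.
\newblock arXiv:2611.18474, 2026.

\bibitem{Haxell}
P.~E. Haxell.
\newblock A note on vertex list colouring.
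\newblock {\em Combin. Probab. Comput.}, 10(4):345--347, 2001.

\bibitem{HW}
P.~Haxell and R.~Wdowinski.
\newblock Constructing graphs with no independent transversals.
\newblock {\em Electron. J. Combin.}, 31(2), 2024.

\bibitem{Ito}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno.
\newblock On the complexity of reconfiguration problems.
\newblock {\em Theor. Comput. Sci.}, 412(12--14):1054--1065, 2011.

\bibitem{ST}
T.~Szab\'o and G.~Tardos.
\newblock Extremal problems for transversals in graphs with bounded degree.
\newblock {\em Combinatorica}, 26(3):333--351, 2006.

\bibitem{Tovey}
C.~A. Tovey.
\newblock A simplified NP-complete satisfiability problem.
\newblock {\em Discrete Appl. Math.}, 8(1):85--89, 1984.

\bibitem{Wd}
R.~Wdowinski.
\newblock Tight constructions for reconfigurations of independent transversals.
\newblock arXiv:2604.21576, 2026.

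\end{thebibliography}
\end{document}
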